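\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{Mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\uc{\mathbb{S}^1}
\def\acc{\mathrm{Acc}}
\def\diam{\mathrm{diam}\,}
\def\ol{\overline}
\def\sm{\setminus}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Critical renormalization via the external map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extra critical points can prevent an invariant continuum of a polynomial from
being a polynomial-like Julia set. Blokh, Ha\"issinsky, Oversteegen and
Timorin showed that such a continuum may still be a quasi-symmetric copy of a
filled Julia set. We give a short proof of their theorem. It takes place on
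the circle of prime ends, where the extra critical points appear as finitely
many preperiodic break points of a circle covering.
\end{abstract}

\maketitle

\section{Introduction}

To renormalize a dynamical system is to recognize a part of it as a copy of
another system. For complex polynomials this is usually done with the
polynomial-like maps of Douady and Hubbard \cite{DH}. Their method fails when
an unwanted critical point lies on the part in question, since the polynomial
then has too high a degree on every neighborhood of that part. Blokh,
Ha\"issinsky, Oversteegen and Timorin \cite{BHOT} proved that renormalization
is still possible if such critical points fall on repelling cycles. This paper
gives a simpler proof of their result.

We fix the terminology, state the theorem, and then compare the two proofs.
Continua are assumed to have more than one point, and branched coverings are
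proper and orientation preserving.

Let $P$ be a polynomial of degree at least two, and let $Y\subset\C$ be a full
continuum with $P(Y)\subset Y$. The map $P:Y\to Y$ is a \emph{degree $k$
branched covering} if it is the restriction of a degree $k$ branched covering
$\tilde P:U\to V$ between open neighborhoods of $Y$ such that
$\tilde P^{-1}(Y)=Y$; see \cite[Section 7]{BHOT}. A point of $Y$ is
\emph{irregular} if it lies in the closure of $P^{-1}(Y)\sm Y$.

Irregular points are critical, so there are finitely many of them. Indeed,
suppose that $P$ is injective near $y\in Y$, and let $z\in P^{-1}(Y)$ be close
to $y$. As $\tilde P$ is open, $P(z)=\tilde P(z')$ for some $z'$ close to $y$.
Then $z'\in Y$ and $P(z')=P(z)$, whence $z=z'\in Y$.

\begin{Mthm}[\cite{BHOT}]
Let $Y$ be a full invariant continuum of a polynomial $P$, and let $k>1$.
Assume that
\begin{enumerate}
\item $P:Y\to Y$ is a degree $k$ branched covering;
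\item the orbit of every irregular point contains a repelling periodic point;
\item $Y$ contains the immediate basin of each attracting or parabolic
periodic point that belongs to $Y$.
\end{enumerate}
Then there is a degree $k$ polynomial $Q$ with connected filled Julia set
$K_Q$ such that $P|_Y$ is quasi-symmetrically conjugate to $Q|_{K_Q}$. The
conjugacy extends to a quasi-conformal map of a neighborhood of $Y$ whose
$\ol\partial$-derivative vanishes almost everywhere on $Y$.
\end{Mthm}

The example to keep in mind, taken from \cite{BHOT}, is $P(z)=z(z+2)^2$. It
has an invariant continuum on which it is conjugate to $Q(z)=-z+z^2$. The
irregular point is $-2$, and its image is the repelling fixed point $0$.

\subsection{Earlier work}
The proof in \cite{BHOT} cuts the dynamical plane along external rays of $P$.
Suitable cuts are found with the help of the cutpoint theorem of \cite{BOT},
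which rests on fixed point theory for plane continua. Periodic cuts are
removed by thickening and straightening. The other cuts are enclosed in
``carrots'', which are shown to be quasi-disks by a study of transversality,
and a global surgery is performed in the carrots. This reduces the theorem to
the case without irregular points, which is quoted from
\cite[Theorem B]{BOPT}. According to \cite{BHOT}, a statement similar to the
Main Theorem goes back to Ha\"issinsky's thesis \cite{Hai}.

Several ideas used below are borrowed. External maps were introduced in
\cite{DH} and, in greater generality, in \cite{Hai}. In the absence of
irregular points, it is a known strategy to rule out non-repelling cycles of
the external map and then apply Ma\~n\'e's theorem; see \cite{BOPT},
\cite[Section 3]{BOT} and \cite{CR}. Surgery in sectors attached to preimages
of a repelling point is due to Branner and Douady \cite{BD} and also underlies
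\cite{BHOT}. The invariant conformal structure is obtained by Shishikura's
principle \cite{Shi}.

\subsection{The present proof}
We uniformize $\C\sm Y$ at the outset and keep the irregular points in the
picture. The map $P$ induces a covering $g$ of the circle, which turns out to
be analytic except at finitely many \emph{break points}. This yields two
savings. First, the cutpoint theorem is replaced by the remark that a monotone
orbit cannot converge to a repelling fixed point. Second, invariant sectors
are supplied by the linearizing coordinate of $g$, and the surgery amounts to
choosing a diffeomorphism between two compact annuli, so that no quasi-arc
estimates are needed.

No result of \cite{BHOT}, \cite{BOT} or \cite{BOPT} is used. In particular,
the case without irregular points is proved together with the general one.
The classical theorems that we rely on are recalled in the next section.

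\section{Preliminaries}

From now on, $P$, $Y$, $k$ and $\tilde P:U\to V$ are as in the Main Theorem.
We do not assume that the filled Julia set $K_P$ is connected.

\subsection{Rays and accesses}
Set $\Delta=\{\zeta\in\C:|\zeta|>1\}$ and $\Omega=\C\sm Y$, and let
$\phi:\Delta\to\Omega$ be a conformal isomorphism with $\phi(\infty)=\infty$.
A \emph{collar} is an annulus $\{1<|\zeta|<1+\eps\}$. A \emph{half-disk} at
$s\in\uc$ is the intersection of $\Delta$ with a small disk centered at $s$.
Its \emph{base} is the arc of $\uc$ inside this disk. A
\emph{half-neighborhood} of $s$ is an open subset of $\Delta$ containing a
half-disk at $s$.

The \emph{ray} $R(s)$ is the curve $\phi(rs)$, $r>1$. If it lands as $r\to1$,
we call $s$ an \emph{access} and write $\phi(s)$ for the landing point. Let
$\acc\subset\uc$ be the set of accesses. The following facts are due to Fatou,
F.~and M.~Riesz, Koebe, Carath\'eodory and Lindel\"of; see
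\cite[Chapters 1, 2 and 9]{Pom}.

\begin{thm}\label{t:bdry}
\begin{enumerate}
\item Almost every point of $\uc$ is an access, and the accesses to any given
point of $Y$ form a null set.
\item If a curve $\gamma\subset\Omega$ lands at $y\in Y$, then
$\phi^{-1}(\gamma)$ lands at some $s\in\acc$, and $\phi(s)=y$. We call $s$ the
access of $\gamma$.
\item If $\gamma_j\subset\Omega$ are curves with $\diam\gamma_j\to0$, then
$\diam\phi^{-1}(\gamma_j)\to0$.
\item If $x\in Y$ is an accumulation point of $R(s)$, then there are crosscuts
$C_j$ of $\Delta$ that shrink to $s$, have their ends on opposite sides of
$s$, and are such that $\phi(C_j)$ shrink to $x$.
\end{enumerate}
\end{thm}

\begin{thm}[Lindel\"of, see {\cite[Chapter 2]{CL}}]\label{t:lind}
Let $\psi$ be a bounded holomorphic function on a half-disk at $s$. If $\psi$
tends to $a$ along some arc landing at $s$, then it has non-tangential limit
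$a$ at $s$. If it tends to $a$ along two disjoint arcs landing at $s$, then it
tends to $a$ in the region between them. An arc may be one half of the base,
provided that $\psi$ extends continuously to it.
\end{thm}

\subsection{Quasi-conformal maps}
We use the Measurable Riemann Mapping Theorem and the following standard facts
\cite{LV}. Analytic arcs are removable for continuous quasi-regular maps, and
points are removable for bounded ones. A quasi-conformal self-map of $\Delta$
fixing $\infty$ extends to $\uc$, and then by reflection to $\C$. A
quasi-conformal map of a domain is quasi-symmetric on each compact subset.

\subsection{Straightening and expansion}
A \emph{polynomial-like} (PL) map is a proper holomorphic map $U'\to V'$
between topological disks $U'\Subset V'$. Its \emph{filled Julia set} consists
of the points that never leave $U'$.

\begin{thm}[\cite{DH}]\label{t:DH}
Near its filled Julia set $K$, a PL map of degree at least two is conjugate to
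a polynomial $Q$ of the same degree by a quasi-conformal map $\sigma$ such
that $\sigma(K)=K_Q$ and $\ol\partial\sigma=0$ almost everywhere on $K$.
\end{thm}

\begin{thm}[{\cite[Theorem A]{Man}}]\label{t:mane}
Let $g$ be a $C^2$ self-covering of $\uc$ of degree at least two, without
critical points. If all cycles of $g$ are repelling, then $|(g^n)'|>1$ on
$\uc$ for some $n$.
\end{thm}

The Landing Theorem \cite[Theorem 18.11]{Mil} says that, for a polynomial with
connected Julia set, a periodic external ray lands at every repelling periodic
point. We need it in the following form.

\begin{lem}\label{l:land}
If $p\in Y$ is a repelling periodic point, then there are $q\ge1$ and an arc
$\gamma\subset\Omega$ landing at $p$ such that $P^q(p)=p$ and
$P^q(\gamma)\supset\gamma$.
\end{lem}

\begin{proof}
Let $K\supset Y$ be a component of $K_P$. Consider the component containing
$K$ of a sublevel set of the Green function of $K_P$. If the level is low
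enough, all critical points in this disk belong to $K$, and $P$ restricts to a
PL map onto the disk, of degree at least $k$ and with filled Julia set $K$.
Straighten this map. Then take for $\gamma$ the $\sigma$-preimage of a
terminal segment of a periodic ray landing at the repelling point $\sigma(p)$.
\end{proof}

\section{External maps}\label{s:ext}

In this section we define the circle map and state the properties on which the
surgery depends.

\subsection{The circle map and its break points}
The first lemma expresses the familiar topological invariance of prime ends.
After it, the map $\tilde P$ will not be needed.

\begin{lem}\label{l:g}
There is an orientation preserving degree $k$ covering $g:\uc\to\uc$ such that
$g^{-1}(\acc)=\acc$ and $\phi\circ g=P\circ\phi$ on $\acc$.
\end{lem}

\begin{proof}
Choose a collar $A$ such that $\phi(A)$ lies in $V$ and contains no critical
values of $\tilde P$. Then $\tilde G=\phi^{-1}\circ\tilde P\circ\phi$ is an
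unbranched $k$-fold covering of $A$ by a set $A'\subset\Delta$. Since
$\tilde P$ is proper and $\tilde P^{-1}(Y)=Y$, the set $A'$ contains a collar,
and $|\tilde G(\zeta)|\to1$ if and only if $|\zeta|\to1$. Every component of
$A'$ meets that collar, so $A'$ is an annulus.

Given $s\in\uc$, take crosscuts $C_j$ as in Theorem \ref{t:bdry}(4). The
diameters of the curves $\tilde P(\phi(C_j))$ tend to $0$, hence so do those
of $\tilde G(C_j)$. The small region cut off by $C_j$ is mapped to a bounded
open subset of $\Delta$ with boundary in $\tilde G(C_j)\cup\uc$, whose
diameter therefore tends to $0$ as well. Thus $\tilde G$ extends continuously
to $\uc$. Since $\tilde P$-lifts of small curves are small, the same argument
extends each branch of $\tilde G^{-1}$ from a half-disk to its base. So the
extended map $\tilde G$ is a local homeomorphism, and $g=\tilde G|_{\uc}$ is
an orientation preserving covering of degree $k$.

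Images and lifts under $\tilde P$ of landing curves are landing curves, and
$\tilde P=P$ on $Y$. The remaining claims now follow from Theorem
\ref{t:bdry}(2).
\end{proof}

Set $G=\phi^{-1}\circ P\circ\phi$. This holomorphic map is defined on
$\phi^{-1}(P^{-1}(\Omega))$, which in general contains no collar. Its inverse
branches behave better. Namely, $P^{-n}(\Omega)\subset\Omega$, so $G^n$ is a
branched covering of $\Delta$ with finitely many critical values. Hence, if
$N$ is a small half-disk, then $G^{-n}(N)$ is the disjoint union of the images
of finitely many bounded univalent branches of $G^{-n}$ defined on $N$.

\begin{dfn}[Break points]
A point $s\in\uc$ is \emph{smooth} if some function holomorphic near $s$
coincides with $G$ on a half-disk at $s$ and with $g$ on its base. We denote
this function by $G$ too. The other points of $\uc$ are \emph{break points}.
\end{dfn}

At a smooth point we have $G'\ne0$, because $G$ maps a half-disk into
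$\Delta$ and its base into $\uc$.

\begin{thm}\label{t:ext}
The map $g$ has the following properties.
\begin{enumerate}
\item There are finitely many break points, and each of them is an access to
an irregular point.
\item All periodic points are smooth and repelling.
\item Every break point has a finite orbit.
\end{enumerate}
\end{thm}

\subsection{Plan of the paper}
Theorem \ref{t:ext} is proved in Section \ref{s:break}. In Section
\ref{s:sect} we change $G$ in finitely many sectors and obtain a quasi-regular
extension of $g$ to a collar. In Section \ref{s:main} this extension is made
holomorphic by a quasi-conformal change of coordinate, after which Theorems
\ref{t:mane} and \ref{t:DH} finish the proof.

\section{Break points}\label{s:break}

\subsection{One-sided inverse branches}
On each side of any point of $\uc$, a local inverse of $g^n$ is given by a
single branch of $G^{-n}$.

\begin{lem}\label{l:branch}
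Let $\xi\in\uc$, $n\ge1$ and $\eta=g^n(\xi)$. Let $N$ be a sufficiently small
half-disk at $\eta$ with base $J$, let $J_-$, $J_+$ be the components of
$J\sm\{\eta\}$, and let $\chi:J\to\uc$ be the branch of $g^{-n}$ with
$\chi(\eta)=\xi$. Then there are branches $\psi_-$, $\psi_+$ of $G^{-n}$ on
$N$ such that $\psi_\pm$ extends holomorphically across $J_\pm$ and equals
$\chi$ there.
\end{lem}

\begin{proof}
Enumerate the branches of $G^{-n}$ on $N$ as $\psi_1,\psi_2,\dots$, and let
$T_i$ be the set of $t\in J$ at which $\psi_i$ has radial limit $\chi(t)$.

We claim that the sets $T_i$ cover almost all of $J$. Take $t\in J\cap\acc$.
By Lemma \ref{l:g}, the point $x=\phi(\chi(t))$ is defined and
$P^n(x)=\phi(t)$. Hence some $P^n$-lift of a terminal segment of $R(t)$ lands
at $x$. By Theorem \ref{t:bdry}(2), the corresponding branch $\psi_i$ has a
radial limit $t'\in\acc$ at $t$, and $\phi(t')=x$.

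Suppose that $t'\ne\chi(t)$ for a non-null set of $t$. Passing to a non-null
subset, we may assume that $i$ is constant and that $t'$ and $\chi(t)$ range
in two fixed disjoint arcs. By Theorem \ref{t:bdry}(1), this subset contains
points $t_1,t_2,t_3$ with distinct $\phi(t_l)$, hence with distinct $x_l$. The
three Jordan curves
$$
R(t'_l)\cup R(\chi(t_l))\cup\{x_l,\infty\}
$$
meet only at $\infty$, so they cannot cross there. Thus the pairs
$\{t'_l,\chi(t_l)\}$ are unlinked, and the triples $(t'_l)$ and $(\chi(t_l))$
have opposite cyclic orders. However, both have the cyclic order of $(t_l)$.
This is clear for $\chi$. For the first triple, apply the orientation
preserving embedding $\psi_i$ to a tripod in $N$ that ends radially at
$t_1,t_2,t_3$. This contradiction proves the claim.

Next, if $i\ne j$, then two points of $T_i$ cannot alternate with two points
of $T_j$. Otherwise, join each pair by a crosscut of $N$ with radial ends. The
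images of these crosscuts under $\psi_i$ and $\psi_j$ are crosscuts of
$\Delta$ with linked ends, although $\psi_i(N)\cap\psi_j(N)=\varnothing$.
Consequently, at most one set $T_i$ accumulates at $\eta$ from a given side.
After shrinking $N$, we obtain branches $\psi_\pm$ with radial limits $\chi$
almost everywhere on $J_\pm$. A bounded holomorphic function is the Poisson
integral of its boundary values, so $\psi_\pm$ extends continuously to $J_\pm$
by $\chi$. It remains to apply the Schwarz reflection principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ext}(1)]
Apply Lemma \ref{l:branch} with $n=1$. Inverting $\psi_\pm$, we see that all
points of $\chi(J_\pm)$ are smooth. Since $\xi$ is arbitrary and $\uc$ is
compact, there are finitely many break points. If $\psi_-=\psi_+$, then $\eta$
is a removable singularity of the reflected branch, and $\xi$ is smooth too.

Suppose that $R(\xi)$ accumulates at a point $x\in Y$ that is not irregular.
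Take crosscuts $C_j$ as in Theorem \ref{t:bdry}(4). For large $j$, the curve
$\phi(C_j)$ avoids $P^{-1}(Y)$, so $G$ is defined on $C_j$. By Theorem
\ref{t:bdry}(3), we have $\diam G(C_j)\to0$. The ends of $C_j$ are smooth
points tending to $\xi$, so the ends of $G(C_j)$ tend to $\eta$. Hence
$G(C_j)\subset N$ for large $j$, and the connected set $C_j$ lies in the image
of a single branch. But it meets $\psi_-(N)$ near one end and $\psi_+(N)$ near
the other. Therefore $\psi_-=\psi_+$, and $\xi$ is smooth.

Thus, if $\xi$ is a break point, the accumulation set of $R(\xi)$ in $Y$
consists of irregular points. Being finite and connected, it is a single
point.
\end{proof}

\subsection{Periodic and preperiodic points}

\begin{proof}[Proof of Theorem \ref{t:ext}(2)]
A periodic break point would be an access to a periodic irregular point. The
latter is critical, so its cycle is not repelling, contrary to assumption (2)
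of the Main Theorem. Thus a point $s\in\uc$ of period $q$ has a smooth orbit,
and $G^q$ is holomorphic near $s$. Its multiplier $\kappa$ is positive, and
$G^q$ is not the identity since $P^q$ is not.

Suppose that $\kappa\le1$. Intersecting $\Delta$ with a linearization disk or
with a suitable attracting petal, we get a bounded domain $\Pi\subset\Delta$
such that $G^q(\Pi)\subset\Pi$ and $G^{qj}\to s$ on $\Pi$. Then $\phi(\Pi)$
lies in a bounded $P^q$-invariant Fatou component $D$, and $P^q$-orbits of
points of $\phi(\Pi)$ accumulate only in $Y$. These points are not recurrent,
so $D$ is not a Siegel disk. By the classification of periodic Fatou
components \cite[\S16]{Mil}, the domain $D$ lies in the immediate basin of an
attracting or parabolic point, and this point belongs to $Y$. Assumption (3)
gives $D\subset Y$, whereas $\phi(\Pi)\subset\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ext}(3)]
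By part (1) and assumption (2), the orbit of a break point contains an access
$\eta_0$ to a repelling periodic point $p$. The cycle of $p$ contains no
irregular points, so all accesses to points of this cycle are smooth. Take $q$
and $\gamma$ from Lemma \ref{l:land}. By smoothness, $P^q$ maps a short arc
landing at $p$ with access $s$ to an arc in $\Omega$ with access $g^q(s)$. In
particular, the access $s_0$ of $\gamma$ is fixed by $g^q$.

Suppose that the points $\eta_j=g^{qj}(\eta_0)$ are all distinct; then none of
them equals $s_0$. The cyclic order of three distinct accesses to $p$ is
determined by the cyclic order in which disjoint arcs with these accesses
arrive at $p$. Since $P^q$ is conformal at $p$, the triples
$(s_0,\eta_j,\eta_{j+1})$ and $(s_0,\eta_{j+1},\eta_{j+2})$ have the same
cyclic order. So $(\eta_j)$ is strictly monotone in the interval
$\uc\sm\{s_0\}$ and converges to a fixed point of $g^q$. This fixed point is
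not repelling, which contradicts part (2).
\end{proof}

\section{Sectors}\label{s:sect}

Let $\Lambda\subset\acc$ be the union of the forward orbits of all break
points, and let $\Lambda'$ be the set of non-periodic points of $\Lambda$. By
Theorem \ref{t:ext}, the set $\Lambda$ is finite and $\Lambda'$ contains all
break points.

Let $\eta\in\Lambda$ have period $q$. Choose a K\"onigs coordinate $\tau$ at
$\eta$ that is real on $\uc$ and has positive imaginary part on $\Delta$. In
this coordinate, $G^q$ is $\tau\mapsto\kappa\tau$ with $\kappa>1$. Define the
\emph{sector} $S_\eta$ as the part of the angle
$$
\Sigma=\{\tau\ne0:\pi/3\le\arg\tau\le2\pi/3\}
$$
that lies in a small disk around $\tau=0$. Since $\tau$ is unique up to a
positive factor, $G$ takes the germ of $S_\eta$ at $\eta$ to the germ of
$S_{g(\eta)}$ at $g(\eta)$.

\subsection{Sectors at preperiodic points}

\begin{prop}\label{p:chart}
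Let $\xi\in\Lambda'$, and let $n$ be the least integer for which
$\eta=g^n(\xi)$ is periodic. There is a quasi-conformal homeomorphism $h_\xi$
of a half-neighborhood of $\xi$ onto a half-neighborhood of $\eta$, with
boundary values $g^n$ near $\xi$, such that $h_\xi=G^n$ outside the set
$S_\xi=h_\xi^{-1}(S_\eta)$. Moreover, $\phi(\zeta)\to\phi(\xi)$ as
$\zeta\to\xi$ in $S_\xi$.
\end{prop}

\begin{proof}
We work in small neighborhoods of $\xi$ and $\eta$ and use the notation of
Lemma \ref{l:branch}. Near $\eta$, the set $\Delta\sm S_\eta$ consists of two
\emph{flanks} $N_\pm$. The flank $N_\pm$ lies between $J_\pm$ and a side
$\ell_\pm$ of $S_\eta$. As $\psi_\pm\to\xi$ along $J_\pm$, Theorem
\ref{t:lind} shows that $\psi_\pm\to\xi$ along $\ell_\pm$ and in $N_\pm$. Thus
$\psi_\pm$ extends to an embedding of $\ol N_\pm$. The two images meet only at
$\xi$, because $\psi_-$ and $\psi_+$ either coincide or have disjoint images.
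Set $h_\xi=G^n$ on $\psi_\pm(N_\pm\cup\ell_\pm)$. It remains to extend $h_\xi$
over the region $S_\xi$ between $\psi_-(\ell_-)$ and $\psi_+(\ell_+)$, these
arcs included.

Set $c=\phi(\xi)$ and $p=\phi(\eta)$. By Theorem \ref{t:lind}, the arcs
$\phi(\ell_\pm)$ land at $p$. Hence their $P^n$-lifts
$\gamma_\pm=\phi(\psi_\pm(\ell_\pm))$ land as well, and by Theorem
\ref{t:bdry}(2) they land at $c$. By Theorem \ref{t:lind} again, $\phi\to c$
in $S_\xi$. So, near $c$, the set $\phi(S_\xi)$ is one of the two regions
bounded by $\gamma_-$ and $\gamma_+$.

Let $q$, $\tau$, $\kappa$ be as above. The point $p$ is fixed by $P^q$ and
lies in the orbit of an irregular point, hence it is repelling. Choose
coordinates $u$ at $p$ and $w$ at $c$ in which $P^q$ is $u\mapsto\lambda u$
and $P^n$ is $u=w^m$, with $|\lambda|>1$ and $m\ge1$. Identify points near
$\eta$ with their $\tau$-coordinates, and parameterize $\gamma_\pm$ by
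$w_\pm(\tau)=w(\phi(\psi_\pm(\tau)))$, where $\tau\in\ell_\pm$. Then
$$
w_\pm(\kappa\tau)^m=u(\phi(\kappa\tau))=\lambda\,u(\phi(\tau))
=\lambda\,w_\pm(\tau)^m .
$$
By continuity, $w_\pm(\kappa\tau)/w_\pm(\tau)$ is a constant $m$-th root of
$\lambda$. Therefore
$$
w_\pm(\kappa^m\tau)=\lambda\,w_\pm(\tau).
$$
This equation extends $w_\pm$ to the entire sides of $\Sigma$. We obtain two
disjoint analytic curves from $0$ to $\infty$, both invariant under
$w\mapsto\lambda w$. Let $W\subset\C\sm\{0\}$ be the closed region between
them that coincides with $w(\phi(S_\xi))$ near $0$.

The quotients $W/\langle\lambda\rangle$ and $\Sigma/\langle\kappa^m\rangle$
are compact annuli with smooth boundaries. Hence the boundary correspondence
$w_\pm(\tau)\mapsto\tau$ extends to a diffeomorphism $\Theta:W\to\Sigma$ with
$\Theta(\lambda w)=\kappa^m\Theta(w)$. For instance, identify $W$ and $\Sigma$
with $\R\times[0,1]$ so that both actions become the unit translation, and
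interpolate linearly between the two boundary maps. By compactness of the
quotients, $\Theta$ has bounded dilatation.

Set $h_\xi=\Theta\circ w\circ\phi$ on $S_\xi$. This agrees with $G^n$ on both
sides of $S_\xi$, so $h_\xi$ is a homeomorphism. It preserves orientation
since it does so outside $S_\xi$, and it is quasi-conformal since analytic
arcs are removable.
\end{proof}

\subsection{The modification of $G$}
For periodic $\eta\in\Lambda$, let $h_\eta$ be the identity.

\begin{lem}\label{l:F}
If the collar $A$ is thin enough, then the sets $S_\xi\cap A$ with
$\xi\in\Lambda$ are pairwise disjoint, and there is a quasi-regular map
$F:A\to\Delta$ with the following properties:
\begin{enumerate}
\item $F$ extends continuously to $\uc$ by $g$;
\item $F=G$ outside the sectors $S_\xi$ with $\xi\in\Lambda'$;
\item $F(S_\xi\cap A)\subset S_{g(\xi)}$ for all $\xi\in\Lambda$.
\end{enumerate}
\end{lem}

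\begin{proof}
Near $\xi\in\Lambda'$, set $F=h_{g(\xi)}^{-1}\circ h_\xi$. This is a
quasi-conformal extension of $g$ taking the germ of $S_\xi$ to that of
$S_{g(\xi)}$. On each of the two domains $\psi_\pm(N_\pm)$ beside $S_\xi$, it
is holomorphic and has boundary values $g$ on an arc of smooth points. Hence
$F=G$ near this arc, and $\phi\circ F=P\circ\phi$ on the whole domain by the
identity theorem. Thus $F=G$ near $\xi$ outside $S_\xi$.

All points of $\uc\sm\Lambda'$ are smooth, and near them we set $F=G$. By
compactness, this defines $F$ on a collar $A$. Finally, $S_\xi\cap A$ shrinks
to $\xi$ as $A$ gets thinner, which gives the disjointness and (3).
\end{proof}

\section{Proof of the Main Theorem}\label{s:main}

\subsection{Making the modification holomorphic}
Take $A$ and $F$ from Lemma \ref{l:F}. On the neighborhood $U_0=Y\cup\phi(A)$
of $Y$, define
$$
f=P\ \text{ on } Y,\qquad f=\phi\circ F\circ\phi^{-1}\ \text{ on }\phi(A).
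$$
Then $f=P$ outside the set $E=\bigcup_{\xi\in\Lambda'}\phi(S_\xi\cap A)$. By
Proposition \ref{p:chart}, the closure of $E$ meets $Y$ only in the finite set
$\phi(\Lambda')$. So $f$ is quasi-regular off this finite set. It is also
bounded near $Y$, and its restriction to $Y$ is continuous. Hence $f$ is
quasi-regular on $U_0$.

Consider an $f$-orbit up to the moment when it leaves $U_0$, if it ever does.
Once it enters $\phi(S_\xi)$, it runs through the sets $\phi(S_{g^j(\xi)})$ by
Lemma \ref{l:F}(3). Therefore it visits $E$ at most $\#\Lambda'$ times.

For $z\in U_0$, let $\mu(z)$ be the Beltrami coefficient of $f^j$ at $z$,
where $j$ is the moment just after the last visit of the orbit to $E$. If
there are no visits, or if $z\notin U_0$, set $\mu(z)=0$. Then
$\|\mu\|_\infty<1$, we have $f^*\mu=\mu$ on $U_0$, and $\mu=0$ on $Y$. Let
$H:\C\to\C$ be a quasi-conformal map with Beltrami coefficient $\mu$. The map
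$P_1=H\circ f\circ H^{-1}$ is holomorphic near $Y_1=H(Y)$, and $H$ conjugates
$P|_Y$ to $P_1|_{Y_1}$.

\subsection{Expansion and straightening}
Let $\phi_1:\Delta\to\C\sm Y_1$ be a conformal isomorphism fixing $\infty$.
The quasi-conformal self-map $\theta=\phi_1^{-1}\circ H\circ\phi$ of $\Delta$
extends to $\C$ by reflection. The map
$$
G_1=\phi_1^{-1}\circ P_1\circ\phi_1=\theta\circ F\circ\theta^{-1}
$$
is holomorphic on a collar, maps it into $\Delta$, and has boundary values
$g_1=\theta\circ g\circ\theta^{-1}$. By reflection, $g_1$ is an analytic
degree $k$ covering without critical points.

Near any cycle of $g$ we have $F=G$, so $\theta$ conjugates $G$ to $G_1$ on a
complex neighborhood of the cycle. For holomorphic germs, being repelling is a
topological property. Hence all cycles of $g_1$ are repelling by Theorem
\ref{t:ext}(2), and Theorem \ref{t:mane} gives $n$ with $|(g_1^n)'|>1$.

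The function $\rho=\sum_{j=0}^{n-1}|(g_1^j)'|$ on $\uc$ satisfies
$$
(\rho\circ g_1)\,|g_1'|=\rho-1+|(g_1^n)'|>\rho .
$$
Set $b(\zeta)=\rho(\zeta/|\zeta|)\log|\zeta|$. Then
$b\circ G_1\ge(1+\delta)\,b$ on some collar, for some $\delta>0$. For small
$\eps>0$, let $V_1$ be the Jordan disk $Y_1\cup\phi_1(\{0<b<\eps\})$, and let
$U_1$ be the component of $P_1^{-1}(V_1)$ containing $Y_1$. As $G_1$ is a
$k$-fold covering near $\uc$, the set $U_1$ is a disk and $P_1:U_1\to V_1$ is
proper of degree $k$. The inequality for $b$ shows that $U_1\Subset V_1$ and
that every point of $U_1\sm Y_1$ eventually leaves $U_1$. Thus
$P_1:U_1\to V_1$ is a PL map with filled Julia set $Y_1$.

Theorem \ref{t:DH} provides a degree $k$ polynomial $Q$ and a quasi-conformal
conjugacy $\sigma$ with $\sigma(Y_1)=K_Q$; in particular, $K_Q$ is connected.
The map $\sigma\circ H$ conjugates $P|_Y$ to $Q|_{K_Q}$. It is quasi-conformal
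on a neighborhood of $Y$, hence quasi-symmetric on $Y$, and its
$\ol\partial$-derivative vanishes almost everywhere on $Y$. The Main Theorem
is proved. \qed

\end{document}
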